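\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\title{The Kernighan--Lin algorithm finds planted bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the bisection heuristic of Kernighan and Lin from 1970, started from a random bisection, with high probability recovers the planted bisection of a dense random graph whose internal and crossing edge densities differ by at least $(\log n)^C/\sqrt n$. Up to the value of $C$, no algorithm can do better. The proof extends the approach of Ferber, Kwan, Narayanan, Sah and Sawhney to degree-driven processes from a bounded number of rounds to an almost linear number.
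\end{abstract}

\maketitle

\section{Introduction}

A \emph{bisection} of a graph splits its vertices into two sides of equal size, and its \emph{cut} is the number of edges joining the sides. The classical heuristic for making the cut small is that of Kernighan and Lin~\cite{KL}. It serves as the yardstick in experiments on other methods~\cite{JAMS}, its descendants~\cite{FM} do the refinement in multilevel partitioning software~\cite{KK}, and it supplied one of the first PLS-complete problems~\cite{JPY}.

The algorithm runs as follows. The \emph{gain} $D_v$ of a vertex $v$ is the number of its neighbours on the other side minus the number on its own side. Writing $A$ for the adjacency matrix, swapping two vertices $u,v$ on opposite sides lowers the cut by $D_u+D_v-2A_{uv}$. A \emph{pass} starts with all vertices unlocked. In each of its $n/2$ steps, it swaps the pair of unlocked vertices for which this quantity is largest, even if it is negative, and locks them. We break ties by an ordering of the pairs fixed in advance. The pass outputs the best bisection it has seen, and passes are repeated until one of them brings no improvement.

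The standard test for such heuristics is the random graph $\GG(n,p,q)$. Here $n$ is even, a hidden bisection is fixed, and pairs are joined independently, with probability $p$ within a side and $q<p$ across. The Kernighan--Lin algorithm was tried on planted instances already by Bui, Chaudhuri, Leighton and Sipser~\cite{BCLS}, and various other algorithms are known to find the hidden bisection~\cite{DF,Bop,McS}. For local search, Jerrum and Sorkin~\cite{JS} proved that the Metropolis algorithm succeeds when $p-q\ge n^{-1/6+\Omega(1)}$. Carson and Impagliazzo~\cite{CI} proved that randomised hill-climbing succeeds when $p-q=\Omega(n^{-1/4}\log^3n)$, and reached $n^{-1/2}\log^3n$ with a variant designed for the purpose. There are also results for a version of the Louvain method~\cite{CKMS} and for Glauber dynamics at positive temperature~\cite{LMRRW}. None of these covers the Kernighan--Lin algorithm, which examines all the vertices at every step and makes no random choices. As far as we know, whether it finds the planted bisection has remained open, even for constant $p$ and $q$. We show that it does.

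\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every fixed $\delta>0$. Suppose that $\delta\le q<p\le1-\delta$ and $p-q\ge(\log n)^C/\sqrt n$. Then with high probability, the Kernighan--Lin algorithm on $G\sim\GG(n,p,q)$, started from a uniformly random bisection, halts at the planted bisection after $O(\log n)$ passes. Moreover, its first pass already places all but $O(n/\log n)$ vertices correctly.
\end{theorem}

No algorithm can recover the planted bisection when $p-q=o(\sqrt{\log n/n})$, by the work of Mossel, Neeman and Sly~\cite{MNS}, so only the exponent $C$ can be improved. We do not optimise it, and we do not treat sparse graphs.

\subsection*{Degree information over many rounds}
Our main idea comes from the work of Ferber, Kwan, Narayanan, Sah and Sawhney~\cite{FKNSS} on friendly bisections of $\GG(n,1/2)$. They also study a swapping process that inspects every vertex in every round. They keep some randomness in reserve by exposing only the degree information that the process uses, and then show by a second moment argument that its statistics concentrate around values which they never compute. This method has since been applied to majority dynamics~\cite{SS,GS}. In all these cases the number of rounds is bounded, whereas a pass has $n/2$ rounds.

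There is also a problem of precision. As in~\cite{JS}, we want to show that the small accidental correlation between the initial bisection and the planted one is amplified. This correlation is due to about $\sqrt n$ vertices, so we must count the vertices moved in each direction with an error of $o(\sqrt n)$. To do so, we use the fact that a vertex which has not moved influences the others only through their degrees. Given a set $I$ of vertices, we run the pass with $I$ held still, as in the cavity method of statistical physics, and expose only this degree information. The edges at $I$ remain close to independent. Hence the chance that no vertex of $I$ would have been chosen is close to $S^{|I|}$, where $S$ is a Gaussian survival probability determined by the run of the algorithm.

We know very little about $S$, and we do not need to. In the spirit of the Kaplan--Meier estimator~\cite{KM}, we divide by $S^{|I|}$ before taking expectations, which makes the unknown trajectory cancel. A second moment argument with $|I|$ slightly larger than $\sqrt n$ then gives the required precision. Finally, we compare the values of $S$ for correctly and incorrectly placed vertices by a monotonicity argument that works for any trajectory.

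\subsection*{Notation}
Throughout, $\ell=\log n$, $\eps=p-q$ and $\lambda=\eps\sqrt n$. We fix a large absolute constant $K$ and take $C=K+4$, so that $\lambda\ge\ell^{K+4}$. Implicit constants may depend on $\delta$ and $K$. The notation $\Ot(f)$ stands for a quantity of absolute value at most $\ell^{O(1)}f$, where \emph{the exponent does not depend on $K$}. We write $a=b\pm c$ for $|a-b|\le c$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$. We always assume that $n$ is large.

\subsection*{Organisation}
Section~\ref{sec:overview} states three lemmas and derives Theorem~\ref{thm:main} from them. The two easier ones are proved in Section~\ref{sec:easy}. Section~\ref{sec:conc} contains the main argument, which concerns the early part of the first pass. Two analytic estimates are left to Appendix~\ref{app}.

\section{Proof overview}\label{sec:overview}

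We encode bisections as vectors $x\in\{\pm1\}^n$ with sum zero, and write $\sigma$ for the planted one. Put
\[M(x)=\langle x,\sigma\rangle,\qquad g(x)=(n-|M(x)|)/4,\qquad H(x)=\cut(x)-\cut(\sigma).\]
A vertex $v$ is \emph{misplaced} if $x(v)\ne\sigma(v)$. When $M(x)\ge0$, each side has $g(x)$ misplaced vertices. Let $W=A-\E A$. Since $\E A=\frac{p+q}2\mathbf 1\mathbf 1^T+\frac\eps2\sigma\sigma^T-p\,\mathrm{Id}$, the gain of $v$ in $x$ is
\begin{equation}\label{eq:gain}
D_v=-x(v)(Ax)_v=p-\tfrac\eps2\,x(v)\sigma(v)M(x)-x(v)(Wx)_v.
\end{equation}
Our first lemma says that the algorithm converges quickly once it is near $\pm\sigma$.

\begin{lemma}\label{lem:landscape}
W.o.p., every bisection $x$ satisfies $\eps n\,g(x)/3\le H(x)\le2\eps n\,g(x)$, and every pass that starts from a bisection $x$ with $g(x)\le n/100$ lowers the cut by at least $H(x)/8$.
\end{lemma}

To study the first pass we also need some modified passes.

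\begin{definition}
Fix an initial bisection $x_0$. The \emph{type} of a vertex $v$ is $(\chi,\kappa)=(x_0(v),x_0(v)\sigma(v))$. In the pass \emph{with $I$ frozen}, the vertices of $I$ stay unlocked but are never eligible for a swap; this pass ends when no eligible pair remains. For any such pass, $x_s$ is the bisection at time $s$ (that is, after $s$ swaps), $M_s=M(x_s)$, and $L_s$ is the set of $2s$ locked vertices. For an unlocked vertex $v$ of type $(\chi,\kappa)$, we write its gain at time $s$ as
\begin{equation}\label{eq:split}
D_v(s)=p-\kappa\eps M_s/2+Z_v(s),\qquad\text{where }Z_v(s)=-\chi(Wx_s)_v.
\end{equation}
\end{definition}

Two properties follow at once from the rule for choosing pairs. The gain of a chosen vertex is at least the gain of any eligible vertex on its side, minus $2$. Also, freezing more vertices does not alter a pass before the step at which one of them would have been chosen.

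The next lemma bounds the noise term in \eqref{eq:split}.

\begin{lemma}\label{lem:steady}
Fix $x_0$ and $I$, and consider the pass with $I$ frozen. W.o.p., $|Z_v(0)|\le\ell\sqrt n$ for all $v$, and
\[|Z_v(s)-Z_v(0)|\le5\ell\sqrt s\]
whenever $v$ is unlocked at time $s$ and at least $n/\ell$ vertices of its type are unlocked at that time.
\end{lemma}

Our last lemma says that the first pass amplifies a typical initial value of $M$. Put
\[m=\lfloor n/\ell^K\rfloor,\qquad k=\lceil\ell\rceil m.\]

\begin{lemma}\label{lem:escape}
Fix $x_0$ with $\sqrt n/\ell\le M_0\le\ell\sqrt n$. With high probability, the first pass has $M_k\ge m/\ell^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a random $x_0$, the variable $(M_0+n)/4$ is hypergeometric with variance $\Theta(n)$, so $\sqrt n/\ell\le|M_0|\le\ell\sqrt n$ with high probability. Fix such an $x_0$. Replacing $\sigma$ by $-\sigma$ if necessary, we may assume that $M_0>0$. Suppose that the conclusions of the three lemmas hold, with $I=\emptyset$.

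Consider a time $s\ge k$ at which $M_s\ge m/\ell^2$ and every type has at least $n/\ell$ unlocked vertices. Then $\eps M_s\ge\ell^2\sqrt n/2$, while $|Z_v(s)|\le6\ell\sqrt n$ for every unlocked $v$. By \eqref{eq:split}, the next step swaps two misplaced vertices and increases $M$. This therefore happens at every step from time $k$ on, until one of the two types with $\kappa=-1$ has fewer than $n/\ell$ unlocked vertices. The misplaced vertices on the corresponding side are then these unlocked ones, together with at most $k$ that were moved there in the first $k$ steps. So the pass sees a bisection with $g\le2n/\ell$.

By Lemma~\ref{lem:landscape}, the output of the first pass has $H\le4\eps n^2/\ell$. Hence this output and all later ones have $g\le12n/\ell$. Each later pass multiplies $H$ by at most $7/8$, so after $O(\log n)$ passes we have $H<\eps n/3$, and thus $g=0$. The algorithm stops there, since $\pm\sigma$ minimises the cut.
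\end{proof}

\subsection{Outline of the proofs of the lemmas}
Lemma~\ref{lem:landscape} needs only the spectral norm of $W$ and a bound on $W\sigma$. For Lemma~\ref{lem:steady}, we freeze two vertices of the same type and expose the number of neighbours that every other vertex has among them. This determines the pass, and leaves independent fair coins to decide which of the two receives each edge.

Lemma~\ref{lem:escape} rests on Proposition~\ref{prop:conc}, which predicts the number of locked vertices of each type with an error much smaller than $M_0$. By \eqref{eq:split}, misplaced vertices have an advantage of $\eps M_s$ in the competition to be chosen, while the noise has order $\sqrt n$. We show that an advantage $\eta$ sustained over $m$ steps produces an excess of order at least $\eta m/\sqrt n$ misplaced vertices among those moved. Since $\eps m/\sqrt n$ is large, our lower bound on $M_s$ doubles every $m$ steps.

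\section{Cut decrement and noise bounds}\label{sec:easy}

W.o.p.\ we have $\|W\|=O(\sqrt n)$; see \cite[Section~4.4]{Ver}. By Hoeffding's inequality, for each fixed bisection $x$ we also have $\|Wx\|_\infty\le\ell\sqrt n$ w.o.p. We use the latter bound for $x=\sigma$ and $x=x_0$.

\begin{proof}[Proof of Lemma~\ref{lem:landscape}]
We may assume that $M=M(x)\ge0$. Write $g=g(x)$. Since $\cut(x)=e(G)/2-x^TAx/4$,
\[H(x)=\frac{\eps(n^2-M^2)}8-\frac{2(x-\sigma)^TW\sigma+(x-\sigma)^TW(x-\sigma)}4.\]
The first term is $\eps g(n+M)/2$, which lies between $\eps ng/2$ and $\eps ng$. As $\|x-\sigma\|_1=4g$ and $\|x-\sigma\|_2^2=8g$, the second term is $O(g\ell\sqrt n)=o(\eps ng)$. This proves the first claim.

Now let $1\le g\le n/100$, and let $x'$ be the bisection after $s<g/2$ steps of a pass from $x$. Each side still has more than $g/2$ unlocked misplaced vertices. Also $\|x'-\sigma\|_2^2\le12g$ and $M(x')\ge0.9n$. By the bound on $\|W\|$, only $O(g/\lambda^2)<g/2$ vertices $v$ have $|(W(x'-\sigma))_v|>\eps n/10$. By \eqref{eq:gain}, each side therefore has an unlocked vertex of gain at least $0.45\eps n-0.1\eps n-\ell\sqrt n\ge\eps n/3$, and the next step lowers the cut by at least $\eps n/2$. The first $\lceil g/2\rceil$ steps thus lower it by at least $\eps ng/4\ge H(x)/8$.
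\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steady}]
Let $v,v'$ have the same type $(\chi,\kappa)$. The pass with $I\cup\{v,v'\}$ frozen is determined by the edges avoiding $v,v'$ and the sums $A_{uv}+A_{uv'}$ for $u\ne v,v'$. Given these, the differences $A_{uv}-A_{uv'}$ are independent and symmetric. In this pass,
\[(Z_v(s)-Z_v(0))-(Z_{v'}(s)-Z_{v'}(0))=2\chi\sum_{u\in L_s}x_0(u)(A_{uv}-A_{uv'}),\]
and by Hoeffding's inequality this is at most $4\ell\sqrt s$ in absolute value w.o.p. By a union bound, the same holds in the pass with $I$ frozen for all $v,v',s$ such that $v,v'$ have the same type and are unlocked at time $s$.

On the other hand, $\|W(x_s-x_0)\|_2^2=O(ns)$. So among any $n/\ell$ unlocked vertices there is a $v'$ with $|Z_{v'}(s)-Z_{v'}(0)|=O(\sqrt{\ell s})$. Comparing $v$ with such a $v'$ of its own type completes the proof.
\end{proof}

\section{Concentration of the first pass}\label{sec:conc}

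Fix $x_0$ as in Lemma~\ref{lem:escape}, and put
\[R=\lceil\ell^4\rceil,\quad J=\lceil\ell^2\sqrt n\rceil,\quad z=\sqrt{K\log\ell},\quad\rho=\ell^{-K/3},\quad\nu=\frac{p(1-p)+q(1-q)}2.\]
As $K$ is large, any quantity of size $\Ot(\rho)$ or $\Ot(k/n)$ below is smaller than $\ell^{-10}$.

Split each of the four types into $R$ \emph{pieces} whose sizes differ by at most one. Each piece has size $n/(4R)\pm(M_0/(4R)+1)$. Let the \emph{part} $V_i$ be the union of the $i$th pieces of the four types. The constructions below are made separately for each part, and we describe them for $V_1$.

We first find many vertices that are unlikely to move. Their edges will hide the contribution of the vertices under study to the degrees of the others.

\begin{definition}
For $i\ne1$, let $P_i$ be the set of $v\in V_i$ with
\[-x_0(v)\sum_{u\notin V_1\cup V_i}W_{uv}x_0(u)\le0,\]
and let $P=\bigcup_{i\ne1}P_i$. For $u\notin P$, put $P(u)=P_i$ if $u\in V_i$ with $i\ne1$, and $P(u)=P_2$ if $u\in V_1$. The pairs $uv$ with $u\notin P$ and $v\in P(u)$ are \emph{free}, and
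\[N_u=\sum_{v\in P(u)}W_{uv}x_0(v).\]
The \emph{reference pass} is the pass with $P$ frozen. We call $P$ \emph{large} if $|P_i|\ge|V_i|/3$ for all $i\ne1$.
\end{definition}

The set $P$ depends only on pairs joining two different parts, neither of which is $V_1$. So given $P$, the free pairs and the pairs meeting $V_1$ keep their original independent distribution. Since $P$ avoids $V_1$ and $k+2J=o(n/R)$, all the passes considered below last at least $k$ steps.

Next we define our prediction for the proportion of a piece that gets locked.

\begin{definition}\label{def:pred}
Let $\Pi\subseteq V_1$ be a piece of type $(\chi,\kappa)$. Put $p_u=p$ if $\sigma(u)=\chi\kappa$ and $p_u=q$ otherwise. For $u\notin P$, put $w_u=p_u(1-p_u)/\Var(N_u\mid P)$, which is $O(R/n)$ if $P$ is large. Consider a pass in which $P$ and possibly some other vertices are frozen. Let $b_s$ be the gain, at time $s$, of the vertex that leaves side $\chi$ in step $s+1$. For a vector $y=(y_u)_{u\notin P}$, define
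\begin{align*}
\varphi_s(y)&=\sum_{u\notin P}x_s(u)w_uy_u,&\beta_s(y)&=b_s-p+\kappa\eps M_s/2+\varphi_s(y),\\
\psi_s(y)&=\sum_{u\in L_s}(1-2p_u)w_uy_u,&\theta_s(y)&=\sum_{u\in L_s}p_u(1-p_u)+\chi\psi_s(y).
\end{align*}
For $r\in\{1,2,3\}$ and $t\le k$, we say that $y$ is \emph{$r$-regular at time $t$} if $P$ is large, $\|y\|_\infty\le r\ell^3\sqrt n$, and $\beta_s(y)\ge(z-r)\sqrt{\nu n}$ for all $s<t$. In that case $0\le\theta_s(y)\le k$ for $s<t$, and we put
\[F_t(y)=\Pr_B\big(B(\nu n)-2B(\theta_s(y))>\beta_s(y)\text{ for some }s<t\big),\]
where the probability is over an auxiliary standard Brownian motion $B$ only. We write $F_t^\Pi$ for $F_t(N)$ in the reference pass, where $N=(N_u)_{u\notin P}$.
\end{definition}

Informally, $F_t^\Pi$ is the chance that an extra vertex of type $(\chi,\kappa)$ with a Gaussian gain would have overtaken the chosen vertex at some step. The terms $\varphi_s$ and $\psi_s$ correct its mean and variance for the information carried by the degrees of the other vertices.

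A \emph{stopping rule} selects a time $t\le k$, deciding whether to stop at time $s$ from the list of pairs swapped in the first $s$ steps. Our concentration result is the following.

\begin{proposition}\label{prop:conc}
Fix a piece $\Pi$ and a stopping rule $t$. With probability $1-\Ot(\rho)$, the number of vertices of $\Pi$ that are locked at time $t$ in the first pass is $|\Pi|(F_t^\Pi\pm1/J)$.
\end{proposition}

We need two more lemmas to deduce Lemma~\ref{lem:escape}. For $I\subseteq\Pi$, define $y^I$ by
\[y^I_u=N_u+\chi\sum_{v\in I}W_{uv}\quad(u\notin P\cup I),\qquad y^I_u=0\quad(u\in I).\]
We call the pass with $I\cup P$ frozen the \emph{$I$-pass}. Thus $y^\emptyset=N$, and the $\emptyset$-pass is the reference pass.

\begin{lemma}\label{lem:regular}
Fix $I\subseteq\Pi$ with $|I|\le2J$. W.o.p., $P$ is large, $\|y^I\|_\infty\le\ell\sqrt n$ and $\varphi_0(y^I)=\Ot(1)$. With probability $1-O(n^{-1/2})$, the $I$-pass agrees up to time $k$ with the pass in which only $I$ is frozen, and $y^I$ is $1$-regular at time $k$ for the $I$-pass.
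\end{lemma}

\begin{lemma}\label{lem:gauss}
Let $t\le k$, and suppose that $0\le\theta_s\le k$ and $\beta_s\ge(z-3)\sqrt{\nu n}$ for $s<t$.
\begin{enumerate}
\item For $|h|\le\sqrt{\nu n}$ and $|\tau-\nu n|\le n^{2/3}$, the function
\[F(h,\tau)=\Pr\Big(\max_{s<t}\big(B(\tau)-2B(\theta_s)-\beta_s\big)>h\Big)\]
satisfies $F\le\rho$, $|\partial_hF|\le\rho/\sqrt n$ and $|\partial_h^2F|,|\partial_\tau F|\le\rho/n$. If $|h|\le\sqrt{\nu n}/2$, then changing each $\beta_s$ and each $\theta_s$ by $\Ot(1)$ changes $F$ by $\Ot(\rho/\sqrt n)$.
\item Let $X_s=B(\nu n)-2B(\theta_s)-\beta_s$, let $t_0\le t$ and $0<\eta\le\sqrt n/\ell^2$, and put
\[Q=\Pr\Big(\max_{s<t}X_s>0\Big)-\Pr\Big(\max_{s<t_0}X_s>0\Big).\]
Adding $\eta$ to $X_s$ for all $t_0\le s<t$ raises $\Pr(\max_{s<t}X_s>0)$ by at least $\eta Q/\sqrt n-n^{-\omega(1)}$. Subtracting $\eta$ instead lowers it by at least this amount.
\end{enumerate}
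\end{lemma}

Lemma~\ref{lem:regular} is proved in Section~\ref{sub:prelim}, and Lemma~\ref{lem:gauss} in Appendix~\ref{app}.

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
Among the vertices that have left side $\chi$ by time $s$, let $\Delta_s^\chi$ be the number with $\kappa=-1$ minus the number with $\kappa=1$. Then
\[M_s=M_0+2(\Delta_s^++\Delta_s^-),\qquad\sum_{u\in L_s}\sigma(u)=\Delta_s^--\Delta_s^+.\]
Put $a_i=\min\{2^{i-1}M_0,\,m/\ell^2\}$ for $i\ge0$, and call the time $s$ \emph{good} if $\Delta_s^\chi\ge(a_{\lfloor s/m\rfloor}-M_0)/4$ for both values of $\chi$. At a good time both $\Delta_s^\chi$ are at least $-M_0/8$, and
\begin{equation}\label{eq:good}
M_s\ge a_{\lfloor s/m\rfloor}\ge\frac{M_0}2,\qquad\Big|\sum_{u\in L_s}\sigma(u)\Big|\le M_s.
\end{equation}
As $a_{\lceil\ell\rceil}=m/\ell^2$, it suffices to show that $k$ is good.

Let $t$ be the first time that is not good, or $t=k$ if all earlier times are good. This is a stopping rule. Apply Proposition~\ref{prop:conc} to every piece, with $t$ and with each of the constant rules $0,m,2m,\dots,k$. Also apply Lemma~\ref{lem:regular} to every piece, with $I=\emptyset$. All the conclusions hold with probability $1-\Ot(\rho)=1-o(1)$. We show that they force $t$ to be good, which implies that $t=k$ and proves the lemma.

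Fix a side $\chi$ and a part. We mark the objects belonging to its two pieces on side $\chi$ by the sign of $\kappa$. These pieces share the same $P$, $N$ and $b_s$. Let $s<t$, so that \eqref{eq:good} holds and $\eps M_s\ge\lambda/(2\ell)$. The coefficients of $N_u$ in $\varphi_s^+$ and $\varphi_s^-$ differ by $O(\eps R/n)$, as do those in $\psi_s^+$ and $\psi_s^-$. Moreover,
\begin{equation}\label{eq:phi}
\varphi_s(y)=\varphi_0(y)-2\sum_{u\in L_s}x_0(u)w_uy_u.
\end{equation}
Since $\varphi_0^\pm(N)=\Ot(1)$ and $\|N\|_\infty\le\ell\sqrt n$, we obtain
\[|\varphi_s^+(N)-\varphi_s^-(N)|,\ |\psi_s^+(N)-\psi_s^-(N)|\le\Ot(1)+\Ot(\lambda k/n)\le\eps M_s/4.\]
Consequently $\beta_s^+-\beta_s^-\ge3\eps M_s/4$ and, by \eqref{eq:good},
\[|\theta_s^+-\theta_s^-|\le\eps\Big|\sum_{u\in L_s}\sigma(u)\Big|+\eps M_s/4\le2\eps M_s.\]
Define $X_s^\pm=B(\nu n)-2B(\theta_s^\pm)-\beta_s^\pm$ using the same $B$. W.o.p.\ over $B$, for all $s<t$,
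\begin{equation}\label{eq:order}
X_s^--X_s^+\ge3\eps M_s/4-2\ell\sqrt{2\eps M_s}\ge\eps M_s/2.
\end{equation}
In particular, $F_t^-\ge F_t^+-n^{-\omega(1)}$.

Now sum over the parts. Using Proposition~\ref{prop:conc}, the sizes of the pieces and the bound $F_t^\pm\le\rho$, we get
\begin{equation}\label{eq:excess}
\Delta_t^\chi\ge\frac n{4R}\sum_{\text{parts}}(F_t^--F_t^+)-\rho(M_0+2R)-\frac nJ\ge\frac n{4R}\sum_{\text{parts}}(F_t^--F_t^+)-\frac{M_0}{10}.
\end{equation}
If $t<m$, this gives $\Delta_t^\chi\ge-M_0/8$, as required.

Otherwise let $i=\lfloor t/m\rfloor\ge1$, and put $t_0=(i-1)m$ and $\eta=\min\{\eps a_{i-1}/2,\sqrt n/\ell^2\}$. The last expression in \eqref{eq:order} is positive for all $s<t$, and it is at least $\eta$ for $t_0\le s<t$. Write $Q^\pm=F_t^\pm-F_{t_0}^\pm$. We apply Lemma~\ref{lem:gauss}(2) once to $X^+$, adding $\eta$, and once to $X^-$, subtracting $\eta$. This yields
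\[F_t^--F_t^+\ge\frac\eta{\sqrt n}\max\{Q^+,Q^-\}-n^{-\omega(1)}.\]
Exactly $t-t_0\ge m$ vertices leave side $\chi$ between times $t_0$ and $t$. So Proposition~\ref{prop:conc}, at these two times, shows that $\frac n{4R}\sum_{\text{parts}}(Q^++Q^-)\ge m/2$. By \eqref{eq:excess},
\[\Delta_t^\chi\ge\frac{\eta m}{4\sqrt n}-\frac{M_0}8.\]
Finally, $\eta m/\sqrt n\ge\min\{2a_{i-1},m/\ell^2\}\ge a_i$, because $\lambda m/n\ge4$. Hence $t$ is good.
\end{proof}

\subsection{Preliminaries}\label{sub:prelim}
We first check regularity.

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
For fixed $i$, the events $v\in P_i$ depend on disjoint sets of pairs, and each has probability $1/2+o(1)$ by the Berry--Esseen theorem. So $P$ is large w.o.p. Given $P$, each $y_u^I$ is a signed sum of at most $n$ independent entries of $W$. If $P$ is large, then $\varphi_0(y^I)$ is a sum of at most $n^2$ independent entries with coefficients $O(R/n)$. Hoeffding's inequality gives the first assertion.

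By the Berry--Esseen theorem, the event $Z_v(0)\ge(z+1)\sqrt{\nu n}$ has probability $\ell^{-K/2+o(1)}$. For two vertices $v,v'$, these events are independent given $A_{vv'}$, and conditioning on $A_{vv'}$ changes their probabilities by $O(n^{-1/2})$. So their covariance is $O(1/n)$. By Chebyshev's inequality, with probability $1-O(n^{-1/2})$ every type has more than $k+2J$ vertices for which the event holds.

Consider a time $s<k$ in the pass with only $I$ frozen. Each side has an eligible vertex of this kind with $\kappa M_s\le0$. By Lemma~\ref{lem:steady} and \eqref{eq:split}, we may therefore assume that both vertices chosen in step $s+1$ have gain at least
\begin{equation}\label{eq:height}
p+\eps|M_s|/2+(z+1)\sqrt{\nu n}-5\ell\sqrt k-2\ge p+\eps|M_s|/2+z\sqrt{\nu n}.
\end{equation}
On the other hand, w.o.p.\ every $v\in P_i$ satisfies
\[Z_v(0)\le\Big|\sum_{u\in V_1\cup V_i}W_{uv}x_0(u)\Big|\le\ell\sqrt{3n/R}\le\sqrt{\nu n}.\]
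By Lemma~\ref{lem:steady}, its gain while it is unlocked is at most $p+\eps|M_s|/2+2\sqrt{\nu n}$, so it is not chosen. Thus the two passes agree up to time $k$. Finally, \eqref{eq:phi} gives $|\varphi_s(y^I)|\le\Ot(1)+\Ot(k/\sqrt n)\le\sqrt{\nu n}$. Together with \eqref{eq:height}, this shows that $\beta_s(y^I)\ge(z-1)\sqrt{\nu n}$.
\end{proof}

The next lemma measures the effect on one edge of exposing a degree. It takes the place of the enumeration formulae used in~\cite{FKNSS}, and is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:tilt}
Let $T$ be a signed sum of at most $n$ independent centred Bernoulli variables with parameters in $[\delta,1-\delta]$, and suppose that $n/\Var T=\Ot(1)$. Let $\xi$ be an independent Bernoulli variable with parameter $\pi\in[\delta,1-\delta]$, and let $\chi=\pm1$. For every possible value $y=\Ot(\sqrt n)$,
\[\Pr\big(\xi=1\mid T+\chi(\xi-\pi)=y\big)=\pi+\frac{\chi\pi(1-\pi)y}{\Var T}+\Ot(1/n).\]
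\end{lemma}

We also use the following special case of Sakhanenko's strong approximation theorem~\cite{Sak}.

\begin{theorem}\label{thm:sak}
There is an absolute constant $c>0$ with the following property. Any independent random variables $\xi_1,\dots,\xi_d$ with mean zero and $|\xi_i|\le1$ can be coupled with a standard Brownian motion $B$ so that
\[\E\exp\Big(c\max_{e\le d}\Big|\sum_{i\le e}\xi_i-B\Big(\sum_{i\le e}\Var\xi_i\Big)\Big|\Big)\le1+\sqrt d.\]
\end{theorem}

\subsection{The survival of a set of vertices}\label{sub:survival}
Fix $\Pi$ and $t$ as in Proposition~\ref{prop:conc}. For $v\in\Pi$ write $W_v=(W_{uv})_{u\notin P}$. We call $v$ \emph{tame} for a pass if $|N_v|\le\ell\sqrt n$ and
\[|\varphi_s(W_v)|,\ |\psi_s(W_v)|\le R^2\ell^4/\sqrt n\qquad\text{for all }s<t.\]

Let $I=\{v_1,\dots,v_j\}\subseteq\Pi$ with $j\le2J$. Let $\cE_I$ be the event that, in the reference pass, every vertex of $I$ is tame and is unlocked at time $t$. If $I$ is unlocked at that time, then the reference pass and the $I$-pass agree up to it, and the stopping rule selects the same time in both. For the rest of this subsection, $t$ and the objects of Definition~\ref{def:pred} refer to the $I$-pass.

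We expose the $\sigma$-field $\cG_I$ generated by $y^I$ and by all the pairs that are neither free nor incident with $I$. It determines $P$, the edges between vertices outside $P\cup I$, and the initial gains of these vertices. Hence it determines the $I$-pass.

\begin{lemma}\label{lem:survival}
If $y^I$ is $3$-regular at time $t$, then
\[\Pr(\cE_I\mid\cG_I)=(1\pm\Ot(\rho))\,(1-F_t(y^I))^j.\]
\end{lemma}

We prove this in four steps, writing $y=y^I$ and $S=1-F_t(y)$.

\subsubsection{Reduction to single vertices}
Consider the events
\[\mathcal A_v=\{D_v(s)<b_s-2\text{ for all }s<t\},\qquad\mathcal A_v'=\{D_v(s)\le b_s+2\text{ for all }s<t\}.\]
Suppose that the two passes agree up to a time $s<t$, and that the $I$-pass next chooses $u$ on side $\chi$ and $u'$ on the other side. If $D_v(s)<b_s-2$ for every $v\in I$, then any pair containing a vertex of $I$ is strictly improved by replacing that vertex with $u$. So the reference pass also chooses $u,u'$. If instead $D_v(s)>b_s+2$ for some $v\in I$, then the pair $v,u'$ is strictly better than $u,u'$, and the reference pass chooses a vertex of $I$. It follows that
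\begin{equation}\label{eq:sandwich}
\bigcap_{v\in I}\big(\mathcal A_v\cap\{v\text{ tame}\}\big)\subseteq\cE_I\subseteq\bigcap_{v\in I}\big(\mathcal A'_v\cap\{v\text{ tame}\}\big).
\end{equation}

\subsubsection{The edges at one vertex}
The edges inside $I$ are independent of $\cG_I$. Expose them, and put $\omega_v=-\sum_{u\in I}W_{uv}$ for $v\in I$. Then expose the remaining edges at $v_1,v_2,\dots$ in turn.

When we reach $v=v_i$, the variables $A_{uv}$ with $u\notin I$ are conditionally independent. Indeed, the conditions imposed for different $u$ involve disjoint sets of pairs. Let $\pi_u$ be their conditional means. For $u\in P$ we have $\pi_u=p_u$. For $u\notin P\cup I$, the relevant information is the value of
\[y'_u=y_u-\chi\sum_{i'<i}W_{uv_{i'}}=\Big(N_u+\chi\sum_{i'>i}W_{uv_{i'}}\Big)+\chi W_{uv}.\]
We have $|y_u'|\le4\ell^3\sqrt n$, and the bracketed sum has variance $\Var(N_u\mid P)+O(J)$. So Lemma~\ref{lem:tilt} gives
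\begin{equation}\label{eq:pi}
\pi_u=p_u+\chi w_uy'_u+\Ot(1/n).
\end{equation}
Set $y'_u=0$ for $u\in I$.

It follows that $v$ is tame w.o.p. Indeed, the coefficients of $\varphi_s$ and $\psi_s$ are $\cG_I$-measurable and of size $O(R/n)$. The entries indexed by $I$ contribute $O(JR/n)$ to $\varphi_s(W_v)$ and $\psi_s(W_v)$. The other entries contribute a conditional mean of size $O(R^2\ell^3/\sqrt n)$, and w.o.p.\ a fluctuation of size $O(R\ell/\sqrt n)$. The bound on $N_v$ is Hoeffding's inequality. Note that this argument uses only that $P$ is large and $\|y\|_\infty\le3\ell^3\sqrt n$.

Now suppose that $v_1,\dots,v_{i-1}$ are tame. Since $jR^2\ell^4/\sqrt n$ and $j^2R/n$ are both $\Ot(1)$, we have
\begin{equation}\label{eq:close}
\varphi_s(y')=\varphi_s(y)+\Ot(1),\qquad\psi_s(y')=\psi_s(y)+\Ot(1)\qquad(s<t).
\end{equation}

\subsubsection{Gaussian approximation}
Put $\xi_u=-\chi x_0(u)(A_{uv}-\pi_u)$ for $u\notin I$. By \eqref{eq:pi} and \eqref{eq:close}, for all $s<t$,
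\begin{gather*}
Z_v(s)=\omega_v-\varphi_s(y)+\sum_{u\notin I}\xi_u-2\sum_{u\in L_s}\xi_u+\Ot(1),\\
\sum_{u\in L_s}\Var\xi_u=\theta_s(y)+\Ot(1),\qquad\tau:=\sum_{u\notin I}\Var\xi_u=\nu n+\Ot(\sqrt n).
\end{gather*}
List the vertices of $L_t$ first, in the order in which they are locked, and apply Theorem~\ref{thm:sak}. Brownian increments over times of length $\Ot(1)$ are $\Ot(1)$ w.o.p. So by \eqref{eq:split} there is a coupling under which, w.o.p.,
\[D_v(s)-b_s=\omega_v+B(\tau)-2B(\theta_s(y))-\beta_s(y)+\Ot(1)\qquad\text{for all }s<t.\]
Let $F$ be the function in Lemma~\ref{lem:gauss}(1) for $\beta_s(y)$ and $\theta_s(y)$. If $|\omega_v|\le\sqrt{\nu n}/2$, that lemma shows that the events $\mathcal A_v\cap\{v\text{ tame}\}$ and $\mathcal A'_v\cap\{v\text{ tame}\}$ both have conditional probability $1-F(-\omega_v,\nu n)\pm\Ot(\rho/\sqrt n)$. By Taylor's theorem, this equals
\begin{equation}\label{eq:one}
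S\exp\big(\gamma\omega_v\pm c_1\rho\omega_v^2/n\pm\Ot(\rho/\sqrt n)\big).
\end{equation}
Here $c_1$ is a constant, and $\gamma$ is $\cG_I$-measurable with $|\gamma|\le2\rho/\sqrt n$. If $c_1$ is large enough, the upper bound in \eqref{eq:one} exceeds $1$ whenever $|\omega_v|>\sqrt{\nu n}/2$. So the upper bound holds for every value of $\omega_v$.

\subsubsection{The edges inside $I$}
We multiply the estimates \eqref{eq:one} over $i=1,\dots,j$, use \eqref{eq:sandwich}, and average over the edges inside $I$. The last error terms in \eqref{eq:one} sum to $\Ot(\rho)$.

For the lower bound, w.o.p.\ we have $|\omega_v|\le\ell\sqrt j$ for all $v\in I$ and $|\sum_v\omega_v|\le\ell j$. In that case the product is at least $(1-\Ot(\rho))S^j$, because $j^2/n=\Ot(1)$.

For the upper bound, note that $\sum_v\omega_v$ is subgaussian with variance proxy $O(j^2)$, and each $\omega_v$ is subgaussian with variance proxy $O(j)$. By the Cauchy--Schwarz and H\"older inequalities,
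\[\E\exp\Big(\gamma\sum_{v\in I}\omega_v+\frac{c_1\rho}n\sum_{v\in I}\omega_v^2\Big)\le\Big(\E e^{2\gamma\sum_v\omega_v}\Big)^{1/2}\max_{v\in I}\Big(\E e^{2c_1\rho j\omega_v^2/n}\Big)^{1/2}=1+\Ot(\rho),\]
where the expectations are over the edges inside $I$. This proves Lemma~\ref{lem:survival}.\qed

\subsection{The second moment argument}
We can now complete the proof.

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Let $n'$ be the number of vertices of $\Pi$ that are tame and unlocked at time $t$ in the reference pass. For $j\in\{J,2J\}$, put
\[Y_j=\binom{n'}j\binom{|\Pi|}j^{-1}(1-F_t^\Pi)^{-j}\]
if $N$ is $2$-regular at time $t$, and $Y_j=0$ otherwise. We claim that
\begin{equation}\label{eq:moment}
\E Y_j=1\pm\Ot(\rho).
\end{equation}
The variable $Y_j$ is the average, over all $j$-subsets $I$ of $\Pi$, of
\begin{equation}\label{eq:term}
\mathbf 1_{\cE_I}\,\mathbf 1\{N\text{ is $2$-regular at time }t\}\,(1-F_t(N))^{-j}.
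\end{equation}
Suppose that $\cE_I$ holds and $P$ is large. Then the reference pass and the $I$-pass agree up to time $t$, and $\|N-y^I\|_\infty\le\ell^3\sqrt n$. As in \eqref{eq:close}, tameness shows that $\varphi_s(N-y^I)$ and $\psi_s(N-y^I)$ are $\Ot(1)$ for $s<t$; the entries $N_u$ with $u\in I$ contribute only $O(jR\ell/\sqrt n)=\Ot(1)$. Hence, at time $t$,
\[y^I\text{ is $1$-regular}\implies N\text{ is $2$-regular}\implies y^I\text{ is $3$-regular}.\]
When $N$ is $2$-regular, Lemma~\ref{lem:gauss}(1) also gives $(1-F_t(N))^j=(1\pm\Ot(\rho))(1-F_t(y^I))^j$.

The regularity of $y^I$ and the value of $F_t(y^I)$ in the $I$-pass are determined by $\cG_I$. So by Lemma~\ref{lem:survival}, up to factors $1\pm\Ot(\rho)$, the expectation of \eqref{eq:term} lies between the probabilities that $y^I$ is $1$-regular and that it is $3$-regular. Both are $1-O(n^{-1/2})$ by Lemma~\ref{lem:regular}. This proves \eqref{eq:moment}.

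Next we compare $Y_J^2$ with $Y_{2J}$. Suppose that $N$ is $2$-regular, so that $F_t^\Pi\le\rho$. If $n'<(1-2\rho)|\Pi|$, then $Y_J\le e^{-\rho J}$. Otherwise, for $j\in\{J,2J\}$,
\begin{equation}\label{eq:power}
Y_j=\Big(\frac{n'}{|\Pi|(1-F_t^\Pi)}\Big)^j\prod_{i<j}\frac{1-i/n'}{1-i/|\Pi|}=(1\pm\Ot(\rho))\Big(\frac{n'}{|\Pi|(1-F_t^\Pi)}\Big)^j,
\end{equation}
since the logarithm of the product is $O(j^2\rho/|\Pi|)$. In all cases, $Y_J^2\le(1+\Ot(\rho))Y_{2J}+e^{-\rho J}$. Together with \eqref{eq:moment}, this gives $\E(Y_J-1)^2=\Ot(\rho)$. So $|Y_J-1|\le1/10$ with probability $1-\Ot(\rho)$, and then \eqref{eq:power} yields
\[n'=|\Pi|(1-F_t^\Pi\pm1/J).\]

It remains to identify $n'$. Apply the tameness argument of Section~\ref{sub:survival} with $I=\{v\}$ for each $v\in\Pi$. Its hypotheses hold w.o.p.\ by Lemma~\ref{lem:regular}. So w.o.p., every vertex of $\Pi$ that is unlocked at time $t$ in the reference pass is tame. Finally, by Lemma~\ref{lem:regular} with $I=\emptyset$, the reference pass agrees with the first pass up to time $k$ with probability $1-O(n^{-1/2})$.
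\end{proof}

\appendix

\section{Gaussian and binomial estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
We may assume that $t\ge1$. Write $B(\tau)=B(k)+U$, where $U$ is Gaussian with variance $\varsigma^2=\tau-k$ and is independent of $B$ on $[0,k]$. Put
\[Y=\max_{s<t}\big(B(k)-2B(\theta_s)-\beta_s\big).\]
W.o.p.\ we have $|B|\le\ell\sqrt k$ on $[0,k]$, and then $Y\le-(z-4)\sqrt{\nu n}$.

For the first part, let $\bar\Phi$ be the standard Gaussian tail function, so that $F(h,\tau)=\E\,\bar\Phi((h-Y)/\varsigma)$. W.o.p.\ the argument $a=(h-Y)/\varsigma$ is at least $z-6$. For such $a$, the quantities $\bar\Phi(a)$, $|\bar\Phi'(a)|$ and $a|\bar\Phi'(a)|$ are at most $\ell^{-K/2+o(1)}$, and they are bounded in absolute value for all $a$. Differentiating under the expectation gives the four stated bounds. Changing each $\beta_s$ and $\theta_s$ by $\Ot(1)$ changes the maximum by $\Ot(1)$ w.o.p., so the last claim follows from the bound on $\partial_hF$.

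For the second part, take $\tau=\nu n$. Define $Y_0\le Y$ in the same way as $Y$, but with the maximum over $s<t_0$, and with $Y_0=-\infty$ if $t_0=0$. Let $\mathcal J=(-\eta,0]$ if we add $\eta$, and $\mathcal J=(0,\eta]$ if we subtract it. If $Y+U\in\mathcal J$ and $Y_0+U\notin\mathcal J$, then the modification changes whether $\max_{s<t}X_s>0$. So the change in probability is at least
\[\Pr(Y+U\in\mathcal J)-\Pr(Y_0+U\in\mathcal J)=\E\int_{\mathcal J}\int_{-Y}^{-Y_0}\frac{a+h}{\varsigma^2}f(a+h)\,da\,dh,\]
where $f$ is the density of $U$. W.o.p., $a+h\ge\varsigma$ on the whole domain of integration. Also $f(a+h)\ge f(a)/2$ whenever $0\le a\le\ell\varsigma$, because $|h|\le\varsigma/(2\ell)$. Since $Q=\E\int_{-Y}^{-Y_0}f(a)\,da$ and $\Pr(U>\ell\varsigma)=n^{-\omega(1)}$, the change is at least $\eta Q/(2\varsigma)-n^{-\omega(1)}$. This suffices, as $2\varsigma\le\sqrt n$.
\end{proof}

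\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Up to a translation, $T$ is a sum of independent Bernoulli variables. Let $f$ be its probability mass function and let $V=\Var T$. Reweighting $f(a)$ by $e^{\zeta a}$ gives another such sum, with mean $\zeta V+O(\zeta^2V)$ for small $\zeta$. So for $a=\Ot(\sqrt n)$, the mean equals $a$ at a value $\zeta(a)=a/V+\Ot(1/n)$.

If the mean of a sum of independent Bernoulli variables is an integer, then it is a mode~\cite{Dar}. Applying this to the reweighted sums with means $a$ and $a+1$, for $a$ in the support of $T$, we obtain
\[-\zeta(a+1)\le\log\frac{f(a+1)}{f(a)}\le-\zeta(a).\]
Hence the conditioning multiplies the odds of $\xi=1$ by
\[\frac{f(y-\chi(1-\pi))}{f(y+\chi\pi)}=\exp\big(\chi y/V+\Ot(1/n)\big).\]
Since $(y/V)^2=\Ot(1/n)$, the lemma follows.
\end{proof}

\end{document}
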